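# Robust Quality Disclosure with Many Attributes: The Power of $K$ Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platforms describe products that have many quality attributes by a few labels, and they fix these labels without knowing how buyers weigh the attributes. We study this problem in the robust quality disclosure model of Agrawal, Feng, and Tang, allowing $d$ attributes and every disclosure policy with $K$ signals. We characterize the optimal worst-case ratio $\Gamma^*_{K,d}$ between the Bayesian-optimal revenue and the revenue of the policy, for all $K$ and $d$. With $n=d+1$, and up to absolute constant factors,

$$
\Gamma^*_{K,d}-1\;\asymp\;
\begin{cases}
n/\sqrt K, & K\le n,\\
\sqrt{\dfrac{n}{\log K}\,\log\dfrac{2n}{\log K}}, & n<K<2^n,\\
K^{-2/d}, & K\ge 2^n.
\end{cases}
$$

In the first two regimes, an explicit policy that uses only the mean of each attribute attains the bound. In the third, a platform that knows nothing about demand has the same worst-case rate as one that knows it exactly. The result extends beyond pricing: every Blackwell experiment on $n$ states has one garbling with $(C/\varepsilon)^{(n-1)/2}$ signals that keeps a $1-\varepsilon$ fraction of the optimal payoff in all decision problems with nonnegative payoffs. This number is optimal up to the absolute constant $C$.

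## 1 Introduction

A product rarely has a single quality. A rental home may be clean, central, or quiet, and different markets put different weights on these attributes. A platform nevertheless describes the home by one of a small number of labels, whose meaning is fixed before the platform knows who will read them.

Agrawal, Feng, and Tang (2026) introduced a model of robust labeling. A platform commits to a disclosure policy that may depend on the distribution of quality but not on demand. A seller then posts the optimal price for each signal. The policy is judged by its worst-case revenue ratio against the best disclosure for the true market.

Their program is defined for any class of policies, and they name the class of all $K$-signal policies as an example. They solve it for two families of partitions of a scalar quality: quantile partitions achieve $1+\Theta(1/K)$, and fixed quality thresholds achieve $2$. Their analysis uses the order of the real line and the fact that every revenue function is a mixture of hinge functions. Both fail with two or more attributes. This leaves the general question:

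> *How much revenue must be lost when quality has $d$ attributes, the platform has $K$ signals, and demand is unknown? Which policies attain this limit?*

### 1.1 Our Contributions and Techniques

**The optimal robust ratio.** Our main result determines $\Gamma^*_{K,d}-1$ up to absolute constants for every $K$ and $d$ (Theorem 3.1). There is no logarithmic gap and no hidden dependence on the dimension. In particular, a loss of $\varepsilon$ requires and can be achieved with $(\Theta(1/\varepsilon))^{d/2}$ signals. Giving each attribute its own quantile partition requires $(\Omega(1/\varepsilon))^{d}$ signals, which is twice as many bits as $\varepsilon\to0$.

**A simple policy for few signals.** For $K<2^n$, the optimal order is attained by a *token policy*. It awards each attribute tokens according to its size relative to its market average, and it announces a random bundle of these tokens (Proposition 4.2).

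**The value of knowing demand.** For $K\ge2^n$, knowing demand improves the worst-case loss by at most a constant factor. For small $K$, the improvement can be polynomial. With about $\sqrt d$ signals, an informed platform guarantees ratio $O(d^{1/2})$, while the robust optimum is $\Theta(d^{3/4})$ (Proposition 3.3).

**Compression of experiments.** The same number $\Gamma^*_{K,d}$ governs how well an arbitrary experiment on $d+1$ states can be compressed to $K$ signals when the decision problem is unknown (Corollary 3.4).

**Our techniques.** Revenue is a monotone seminorm of the vector $(1,\text{posterior mean})$, and essentially every such seminorm occurs. For one known seminorm, polytope approximation gives a loss of order $K^{-2/d}$, but the resulting partition depends on the seminorm. Rounding quality to a grid works for all seminorms, but it gives only $K^{-1/d}$, because a kink inside a cell costs a first-order loss.

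To obtain the better rate for all seminorms together, we first look for $K$ weighted points that integrate every seminorm accurately. A separation argument then converts these points into a signaling scheme. The points come from a metric entropy bound with a dimension-free constant, which we prove by encoding a seminorm through its weighted Nash products.

The lower bounds for few signals use a product prior and choose demand after seeing the policy. A signal can make only a few attributes much more likely than they were under the prior. We build a demand that values only those bundles of attributes that no signal predicts well.

### 1.2 Related Work

**Quality disclosure and coarse signals.** The closest work is Agrawal et al. (2026). We use their model and their step of passing from market primitives to a class of convex functions. The optimality of public information for a monopolist goes back to Ottaviani and Prat (2001). Dughmi et al. (2014), Gradwohl et al. (2021), and Lyu et al. (2023) limit the number of signals when preferences, or their distribution, are known. Babichenko et al. (2022) study unknown receiver utilities without such a limit.

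**Compression of experiments.** Blackwell (1953) and Le Cam (1964) compare experiments across all decision problems. Kartowsky and Tal (2017) show that a channel with $n$ inputs can be degraded to $K$ outputs with a loss of $O(n^3K^{-2/(n-1)})$ in mutual information, and Tal (2017) shows that this exponent is optimal. Those results concern one fixed objective. Rounding posteriors to a net, as in Hirche and Winter (2020), serves all objectives but gives half the exponent. To our knowledge, the uniform rate $K^{-2/(n-1)}$ is new for $n\ge3$, even with constants that depend on $n$.

**Approximation of convex bodies.** The count $\varepsilon^{-(n-1)/2}$ for approximating a single body is due to Dudley (1974) and Bronshtein and Ivanov (1975). Naszódi et al. (2020) made the constant dimension-free, and Bronshtein (1976) proved the corresponding entropy bound in fixed dimension. The expression in our middle regime appears as an upper bound for approximating a single body in Barvinok (2014). A $\sqrt n$ barrier is also familiar from learning XOS valuations (Balcan et al., 2012).

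Several of our tools have precedents. Sparsification by sampling and by discrepancy was developed for zonoids by Bourgain et al. (1989) and Matoušek (1996). Passing from covering numbers to partial colorings follows Dadush et al. (2022). Our encoding of a seminorm is the entropy of a convex corner of Csiszár et al. (1990). Square-root coordinates with one distinguished entry also appear in Kartowsky and Tal (2017).

## 2 Preliminaries

Throughout, $n=d+1\ge2$. We write $\log$ for the base-two logarithm, $\mathbf 1$ for the all-ones vector, and $|x|=\sum_i x_i$ for $x\in\mathbb R^n_+$. Inequalities between vectors are coordinatewise. The letters $c,C$ denote positive absolute constants that may change from line to line.

### 2.1 Basic Model

**Environment.** A product has quality $\omega\in[0,1]^d$, drawn from a prior $F$. A buyer has an independent private type $\theta\in[0,1]$, drawn from a distribution $D$.

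**Assumption 1 (Linear valuations).** The valuation is $v(\theta,\omega)=a(\theta)\cdot(1,\omega)$ with $a(\theta)\in\mathbb R^n_+$, and it is nondecreasing in $\theta$ for every $\omega$.

For $d=1$ this is the model of Agrawal et al. (2026), with weak monotonicity in quality. The valuations in our lower bounds are strictly increasing in every attribute.

**Signaling and pricing.** A $K$-signal scheme is a measurable map $\phi=(\phi_1,\dots,\phi_K)$ from qualities to probability vectors. After signal $k$ is announced, the seller posts a price. A buyer purchases if his posterior expected value is at least that price. Let $\mathrm{Rev}(\phi)$ be the expected revenue under optimal prices. Let $\mathrm{Opt}$ be its supremum over all schemes, with arbitrary signal spaces.

### 2.2 Robust Quality Disclosure with $K$ Signals

**Definition 2.1.** A $K$-signal *policy* $\Phi$ assigns a $K$-signal scheme to each prior. The *optimal robust competitive ratio* is

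$$
\Gamma^*_{K,d}=\inf_{\Phi}\ \sup_{F,v,D}\ \frac{\mathrm{Opt}}{\mathrm{Rev}(\Phi(F))},
$$

where $0/0=1$.

## 3 Optimal Robust Disclosure with $K$ Signals

### 3.1 The Optimal Robust Competitive Ratio

**Theorem 3.1 (Optimal robust ratio).** *There are absolute constants $c,C>0$ such that, for all $K,d\ge1$,*

$$
c\,\Psi(K,n)\le\Gamma^*_{K,d}-1\le C\,\Psi(K,n),
\qquad
\Psi(K,n)=
\begin{cases}
n/\sqrt K, & K\le n,\\
\sqrt{\dfrac{n}{\log K}\log\dfrac{2n}{\log K}}, & n<K<2^n,\\
K^{-2/d}, & K\ge2^n.
\end{cases}
$$

*For $K<2^n$, the upper bound is attained by a policy that depends on the prior only through $\mathbb E[\omega]$. For $K\ge2^n$, the lower bound holds even if the policy may depend on $v$ and $D$.*

The three expressions agree up to constants where the regimes meet. The table shows some representative budgets.

| Number of signals $K$ | $\Gamma^*_{K,d}$ |
|---|---|
| $d^{\alpha}$, with $0\le\alpha\le1$ | $\Theta(d^{1-\alpha/2})$ |
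| $d^{t}$, with $t\ge1$ fixed and $d$ large | $\Theta(\sqrt{d/t})$ |
| $2^d$ | $\Theta(1)$ |
| $\varepsilon^{-d/2}$, with $\varepsilon\le1/16$ | $1+\Theta(\varepsilon)$ |

Thus labels are most productive until there is about one per attribute. After that, a constant ratio requires exponentially many labels. We have not optimized the constants. In the third regime, our policy uses the whole prior and is not given in closed form.

**Corollary 3.2 (Number of signals).** *For $\varepsilon\in(0,1]$, the least $K$ with $\Gamma^*_{K,d}\le1+\varepsilon$ lies between $(c/\varepsilon)^{d/2}$ and $(C/\varepsilon)^{d/2}$.*

**Comparison with quantile partitions.** Suppose that each attribute is disclosed separately by a quantile partition, with at most $K$ combinations of labels. Some attribute has at most $K^{1/d}$ bins. Making the other attributes constant and applying Proposition 3.2 of Agrawal et al. (2026) shows that the ratio is at least $1+K^{-1/d}/4$. The optimal policy squares this loss, up to constants, once $K\ge2^n$.

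### 3.2 Known Demand and General Decision Problems

For few signals, knowledge of demand changes the answer.

**Proposition 3.3 (Known demand).** *For every $F,v,D$ and $K$, some $K$-signal scheme $\phi$ satisfies*

$$
\mathrm{Opt}\le C(\sqrt n+n/K)\,\mathrm{Rev}(\phi).
$$

For $K\le n$, the robust ratio therefore exceeds the informed one by a factor $\Omega(\min\{\sqrt K,\sqrt{n/K}\})$.

Theorem 3.1 also applies outside pricing. An *experiment* is a family of probability measures $P_1,\dots,P_n$ on a common space. A *decision problem* consists of a prior on the $n$ states, finitely many actions, and nonnegative state-dependent payoffs.

**Corollary 3.4 (Compression of experiments).** *Consider the numbers $\Gamma$ with the following property: every experiment on $n$ states has a garbling with $K$ signals whose optimal expected payoff is at least $1/\Gamma$ times that of the experiment, in every decision problem. The infimum of these numbers is $\Gamma^*_{K,n-1}$.*

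For payoffs in $[0,1]$, the garbling loses at most $CK^{-2/(n-1)}$. By the randomization criterion of Le Cam (1964), its deficiency is at most of this order as well. Proposition 3.3 and Corollary 3.4 are proved in Appendix A.

## 4 From Robust Quality Disclosure to Sums of Seminorms

### 4.1 A Tight Reduction

Let $\mathcal H$ be the convex cone of functions $h(x)=\max_{u\in U}u\cdot x$ on $\mathbb R^n_+$, where $U\subset\mathbb R^n_+$ is nonempty, compact, and convex. These functions are monotone, subadditive, and positively homogeneous.

Let $X$ be a bounded random vector in $\mathbb R^n_+$ with $\mathbb EX=\mathbf 1$. For a $K$-signal scheme $\phi$ that observes $X$, put

$$
\pi_k=\mathbb E[\phi_k(X)],\qquad y_k=\mathbb E[X\phi_k(X)],\qquad V(\phi,h)=\sum_{k=1}^K h(y_k).
$$

Subadditivity and Jensen's inequality give $h(\mathbf 1)\le V(\phi,h)\le\mathbb Eh(X)$. Define

$$
\gamma(K,n)=\sup_X\ \inf_\phi\ \sup_{h\in\mathcal H}\ \frac{\mathbb Eh(X)}{V(\phi,h)}.
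$$

This quantity is nonincreasing in $K$.

**Lemma 4.1 (Tight reduction).** $\Gamma^*_{K,d}=\gamma(K,n)$.

*Proof.* **Upper bound.** At any price, the types who buy form an upper interval. Hence the optimal revenue at posterior mean $m$ is

$$
\sup_\theta\ \Pr_{\theta'\sim D}[\theta'\ge\theta]\;a(\theta)\cdot(1,m)=h(1,m)
$$

for some $h\in\mathcal H$. With $X=(1,\omega)$, homogeneity gives $\mathrm{Rev}(\phi)=\sum_kh(y_k)$. Jensen's inequality gives $\mathrm{Opt}=\mathbb Eh(X)$.

Divide each coordinate of $X$ by its mean and absorb this scaling in $h$. A coordinate of mean zero can be replaced by the constant $1$, which $h$ then ignores. This proves $\Gamma^*_{K,d}\le\gamma(K,n)$.

**Lower bound.** Fix $X=(X_0,\dots,X_d)$ and $\eta>0$. Let $X'=X+\eta\mathbf 1$, and let $B$ bound its coordinates. Define

$$
\omega=\frac{\eta}{BX'_0}(X'_1,\dots,X'_d)\in[0,1]^d .
$$

Let $F$ be the law of $\omega$ under the probability measure with density $X'_0/(1+\eta)$. Every scheme $\phi$ for $F$ is also a scheme for $X$.

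Given a nonzero $h\in\mathcal H$, put $\tilde h(x_0,x)=(1+\eta)\,h(x_0,Bx/\eta)$. With revenue function $\tilde h$ and prior $F$, full information earns $\mathbb Eh(X')\ge\mathbb Eh(X)$. The scheme $\phi$ earns

$$
\sum_kh(y_k+\eta\pi_k\mathbf 1)\le V(\phi,h)+\eta h(\mathbf 1)\le(1+\eta)V(\phi,h).
$$

It remains to realize $\tilde h$ in a market. On bounded sets, it is a uniform limit of functions $\max_{l\le L}u_l\cdot x$ with all entries of $u_l$ positive. Take $D$ supported on the types $\theta_l=(l-1)/L$, with $\Pr[\theta\ge\theta_l]=\delta^{l-1}$. Set $a(\theta)=\delta^{1-l}u_l$, where $l$ is the largest index with $\theta_l\le\theta$. For small $\delta>0$, the function $a$ is nondecreasing, and the revenue function is exactly $\max_lu_l\cdot x$. Letting the approximation error and $\eta$ tend to zero finishes the proof. ∎

In the lower-bound construction, the market depends only on $X$ and $h$. A bound that uses one fixed $h$ therefore also holds for a platform that knows demand.

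**Normalization.** For upper bounds we may assume that $X$ lies in

$$
\Sigma=\{x\in\mathbb R^n_+:|x|=n\}.
$$

Indeed, replace $X$ by $nX/|X|$ and reweight its law by $|X|/n$. This preserves $\mathbb EX$, $\mathbb Eh(X)$, and the vectors $y_k$ of every scheme that observes only $X/|X|$. On $\Sigma$ we have $0\le h\le n\,h(\mathbf 1)$.

### 4.2 Key Steps and Proof of Theorem 3.1

The theorem follows from four propositions. All parameters $s,t,q$ below are positive integers.

**Proposition 4.2 (Token policies).**

*(i) If $K\le n$, then $\gamma(K,n)\le5n/\sqrt K$.*

*(ii) If $K\ge\binom{n+t}{t}$, then $\gamma(K,n)\le2\sqrt{n/t}+1$.*

*In both cases, the policy uses only the attribute means.*

**Proposition 4.3 (Lower bounds for few signals).**

*(i) If $s\ge3000$, $sq\le n$, and $K\le s^2$, then $\gamma(K,n)\ge q/2584$.*

*(ii) If $tq^2\le n$ and $K\le q^t$, then $\gamma(K,n)\ge q/55$.*

**Proposition 4.4 (Upper bound for many signals).** *There is an absolute constant $C_2$ such that $\gamma(K,n)\le1+4\varepsilon$ whenever $0<\varepsilon\le1/2$ and $K\ge(C_2/\varepsilon)^{d/2}$.*

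**Proposition 4.5 (Lower bound for many signals).** *For every $K$, we have $\gamma(K,n)\ge1+K^{-2/d}/64$. The bound is witnessed by one fixed pair $(X,h)$.*

*Proof of Theorem 3.1 and Corollary 3.2.* By Lemma 4.1, it suffices to bound $\gamma=\gamma(K,n)$. For $K\le2^n$, Proposition 4.5 gives $\gamma-1\ge2^{-10}$. In this range $\gamma-1$ and $\gamma$ are therefore comparable. Since $\gamma\ge1$, we may assume in the lower bounds for this range that $\Psi$ exceeds a large absolute constant.

**Case 1: $K\le n$.** The upper bound is Proposition 4.2(i). For the lower bound, apply Proposition 4.3(i) with $s=3000\lceil\sqrt K\rceil$ and $q=\lfloor n/s\rfloor$.

**Case 2: $n\le K\le2^n$.** In this case let $\Psi$ denote the middle expression, and put

$$
\rho=\frac{2n}{\log K}\ge2,\qquad t^*=\frac{\log K}{\log\rho}.
$$

Then $K=\rho^{t^*}$ and $\Psi^2=n/t^*=(\rho/2)\log\rho\ge1$. Also $t^*\le n$, and $t^*\ge1/2$ because $\rho\le2n\le n^2$.

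If $t^*<8$, Proposition 4.2(i) with $n$ signals gives $\gamma\le5\sqrt n\le15\Psi$. Otherwise, let $t=\lfloor t^*/8\rfloor\ge t^*/16$. The function $t\mapsto(2en/t)^t$ is increasing on $(0,2n]$, so

$$
\binom{n+t}{t}\le\Big(\frac{2en}{t}\Big)^t\le(8e\rho\log\rho)^{t^*/8}\le\rho^{t^*}=K.
$$

Proposition 4.2(ii) now gives $\gamma\le8\Psi+1\le15\Psi$.

For the lower bound, let $q=\lfloor\Psi/3\rfloor$ and $t=\lceil4t^*\rceil\le6t^*$. Then $tq^2\le n$. When $\Psi$ is large, so is $\rho$, and then $q\ge\rho^{1/4}$. Thus $q^t\ge K$, and Proposition 4.3(ii) applies.

**Case 3: $K\ge2^n$.** The lower bound is Proposition 4.5. Let $\varepsilon=C_2K^{-2/d}$. If $\varepsilon\le1/2$, apply Proposition 4.4. Otherwise, Case 2 gives $\gamma\le\gamma(2^n,n)\le15\le30\varepsilon$.

Corollary 3.2 follows directly from Propositions 4.4 and 4.5. ∎

### 4.3 Proofs for Few Signals

*Proof of Proposition 4.2.* Assume $X\in\Sigma$. Fix positive integers $t,L$, and let $\tau=n/(tL)$. Give attribute $i$ exactly $N_i=\lfloor X_i/\tau\rfloor$ tokens. Since $|N|\le tL$, we can split $N$ by a fixed rule into vectors $N^1,\dots,N^L\in\mathbb Z^n_+$, each with at most $t$ tokens. Let $\sigma$ be one of these $L$ bundles, chosen uniformly.

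We have $\tau\sigma\le X\le\tau\mathbf 1+\tau\sum_lN^l$. Therefore, for every $h\in\mathcal H$,

$$
\mathbb Eh(X)\le\tau h(\mathbf 1)+L\,\mathbb Eh(\tau\sigma).\tag{1}
$$

**Part (ii).** Announce $\sigma$, which takes at most $\binom{n+t}{t}$ values. Since $\mathbb E[X\mid\sigma]\ge\tau\sigma$, we have $V\ge\mathbb Eh(\tau\sigma)$. Also $V\ge h(\mathbf 1)$. By (1), the ratio is at most $n/(tL)+L$. Take $L=\lceil\sqrt{n/t}\rceil$.

**Part (i).** Take $t=1$, so that $\sigma$ is $0$ or a basis vector $e_i$. Divide the coordinates into groups $I_1,\dots,I_K$ of size at most $g=\lceil n/K\rceil$. Announce the group containing the token, or group $1$ if $\sigma=0$. Define

$$
u_k=\frac1g\sum_{i\in I_k}h(e_i)\,e_i .
$$

Monotonicity gives $h(e_i)x_i\le h(x)$, so $u_k\cdot x\le h(x)$. Using $X\ge\tau\sigma$, we obtain

$$
V\ge\sum_ku_k\cdot y_k\ge\frac1g\,\mathbb Eh(\tau\sigma).
$$

By (1), the ratio is at most $n/L+gL$. With $L=\lceil\sqrt{n/g}\rceil$, this is at most $3\sqrt{ng}\le5n/\sqrt K$.

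The only information about the prior that we used is the normalization $\mathbb EX=\mathbf 1$. ∎

**The hard prior.** Both lower bounds use the following prior. Let $sq\le n$, and index $sq$ coordinates by $[s]\times[q]$. Any remaining coordinates equal $1$ and will be ignored. Draw $\xi$ uniformly from $[q]^s$, and put

$$
A(\xi)=\{(j,\xi_j):j\in[s]\},\qquad X_i=q\cdot\mathbb 1[i\in A(\xi)].
$$

Fix any $K$-signal scheme. Define

$$
p_k=\pi_k+\frac1K,\qquad r_k(i)=\frac{y_k(i)}{p_k},\qquad r_k(A)=\sum_{i\in A}r_k(i).
$$

Then $\sum_kp_k=2$ and $\sum_ir_k(i)\le sq$.

For $B>0$, let $\mathcal A_B$ be the family of sets $A\subseteq[s]\times[q]$ with $r_k(A)\le Bs$ for all $k$. The function

$$
h_B(x)=\max_{A\in\mathcal A_B}\sum_{i\in A}x_i
\qquad\text{belongs to }\mathcal H\text{ and satisfies}\qquad
V(\phi,h_B)\le2Bs.\tag{2}
$$

We will show that, for a constant $B$, most of $A(\xi)$ often belongs to $\mathcal A_B$.

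**Lemma 4.6 (Large and small entries).** *Let $R>e$ and $G_k=\{i:r_k(i)>R\}$. For every $k$,*

$$
r_k(G_k)\le\frac{q\ln K}{\ln(R/e)},
\qquad
\Pr\big[r_k(A(\xi)\setminus G_k)>3s\big]\le e^{-s/R}.
$$

*Proof.* Let $m=r_k(G_k)/q$ and $N=|A(\xi)\cap G_k|$. Then $m=\mathbb E[\phi_kN]/p_k$. The variable $N$ is a sum of independent indicators with mean $|G_k|/q\le m/R$, so $\mathbb ER^N\le e^m$.

The weight $\phi_k/p_k$ has total mass at most one and is bounded by $K$. Put the missing mass at $N=0$ and apply Jensen's inequality:

$$
R^m\le1+\frac{\mathbb E[\phi_k(R^N-1)]}{p_k}\le1+K(\mathbb ER^N-1)\le Ke^m.
$$

This is the first claim.

For the second, $Y=r_k(A(\xi)\setminus G_k)$ is a sum of independent terms in $[0,R]$, and $\mathbb EY\le s$. Hence $\mathbb Ee^{Y/R}\le e^{(e-1)s/R}$. Markov's inequality gives $\Pr[Y>3s]\le e^{(e-4)s/R}\le e^{-s/R}$. ∎

*Proof of Proposition 4.3.* **Part (ii).** We may assume $q\ge55$, so that $\ln q\ge4$. Take $s=tq$ and $R=\sqrt q$. Then $\ln(R/e)\ge\frac14\ln q$, and Lemma 4.6 gives $r_k(G_k)\le4s$ for every $k$. Moreover,

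$$
Ke^{-s/R}\le\big(qe^{-\sqrt q}\big)^t\le\tfrac12.
$$

So $A(\xi)\in\mathcal A_7$ with probability at least $1/2$, and $\mathbb Eh_7(X)\ge qs/2$. By (2), the ratio is at least $q/28$.

**Part (i).** Take $R=\sqrt s$. Lemma 4.6 gives $r_k(G_k)\le8q$. Let $H$ be the set of coordinates $i$ with $r_k(i)>64s$ for some $k$. Then

$$
|H|\le K\cdot\frac{8q}{64s}\le\frac{qs}{8}.
$$

Consider three bad events.

- The set $A(\xi)$ has more than $s/2$ elements in $H$. The expected number is at most $s/8$, so this has probability at most $1/4$.
- The set $A(\xi)$ has at least six elements in some $G_k$. For each $k$, this count is a sum of independent indicators with mean at most $8/\sqrt s$. The probability is thus at most $s^2(8/\sqrt s)^6/6!\le1/8$.
- For some $k$, we have $r_k(A(\xi)\setminus G_k)>3s$. This has probability at most $s^2e^{-\sqrt s}\le1/8$.

With probability at least $1/2$, none of them occurs. Then $A'=A(\xi)\setminus H$ has at least $s/2$ elements, and

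$$
r_k(A')\le3s+5\cdot64s=323s\qquad\text{for all }k.
$$

Hence $\mathbb Eh_{323}(X)\ge qs/4$. By (2), the ratio is at least $q/2584$. ∎

### 4.4 Proofs for Many Signals

We prove Proposition 4.4 in three steps. We bound the metric entropy of $\mathcal H$, use this bound to replace the prior by few weighted points, and turn these points into a scheme. Let

$$
\mathcal H_1=\{h\in\mathcal H:h(\mathbf 1)\le1\}.
$$

#### Step 1: Metric entropy

**Lemma 4.7 (Entropy bound).** *There is an absolute constant $C_1\ge1$ with the following property. For every $\varepsilon\in(0,1]$, the set $\mathcal H_1$ can be partitioned into at most $\exp((C_1/\varepsilon)^{d/2})$ classes, so that any $h,h'$ in the same class satisfy*

$$
|h-h'|\le\varepsilon(h+1)\quad\text{on }\Sigma.
$$

*Proof.* It suffices to prove the inequality with $2\varepsilon$ in place of $\varepsilon$.

**Encoding by Nash products.** Let $U$ represent $h$, and put $U^+=U+(\varepsilon/n)\mathbf 1\subset[\varepsilon/n,2]^n$. The support function of $U^+$ equals $h+\varepsilon$ on $\Sigma$. Define the convex, positively homogeneous function

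$$
g(w)=\max_{u\in U^+}\sum_iw_i\ln u_i,\qquad w\in\mathbb R^n_+.
$$

Let $\Delta=\{w\ge0:|w|=1\}$. By the weighted AM–GM inequality and its equality case, every $x\in\Sigma$ with positive coordinates satisfies

$$
\ln(h(x)+\varepsilon)=\max_{w\in\Delta}\Big\{g(w)+\sum_iw_i\ln\frac{x_i}{w_i}\Big\}.
$$

Suppose that the functions $g,g'$ associated with $h,h'$ differ by at most $\varepsilon$ on $\Delta$. By this formula and continuity,

$$
|h-h'|\le(e^\varepsilon-1)(h+\varepsilon)\le2\varepsilon(h+1)\quad\text{on }\Sigma.
$$

So it is enough to determine $g$ on $\Delta$ to within $\varepsilon$.

**Smoothness of $g$.** We claim that every finitely supported random vector $W\ge0$ with mean $w$ satisfies

$$
0\le\mathbb Eg(W)-g(w)\le\sum_{i:w_i>0}\frac{\operatorname{Var}W_i}{w_i}.\tag{3}
$$

The left inequality is convexity. For the right one, let $u^*$ attain $g(w)$. First-order optimality gives $\sum_iw_iu_i/u_i^*\le|w|$ for all $u\in U^+$.

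Coordinates with $w_i=0$ have $W_i=0$ and can be dropped. For the others, apply $\ln z\le z-1$ to $z=w_iu_i/(W_iu_i^*)$ and to $z=W_i/w_i$. This gives

$$
W_i\ln\frac{u_i}{u_i^*}\le\frac{w_iu_i}{u_i^*}+\frac{W_i^2}{w_i}-2W_i,
$$

which also holds when $W_i=0$. Summing over $i$ and maximizing over $u$, we obtain

$$
g(W)\le\sum_iW_i\ln u_i^*+\sum_i\frac{(W_i-w_i)^2}{w_i}.
$$

Taking expectations proves (3).

**Grids.** For $j\ge0$, let $\eta_j=4^{-j}/n$ and $\mathbb G_j=\{a^2\eta_j:a=0,1,2,\dots\}$. These grids are nested. Given $w$, let $W$ be obtained by rounding each coordinate to its two neighbors in $\mathbb G_j$ without bias. Coordinates already in $\mathbb G_j$ stay fixed. We call this *rounding to level $j$*.

If $0<w_i<\eta_j$, then $\operatorname{Var}W_i/w_i\le\eta_j$. If $a^2\eta_j\le w_i<(a+1)^2\eta_j$ with $a\ge1$, then

$$
\frac{\operatorname{Var}W_i}{w_i}\le\frac{(2a+1)^2}{4a^2}\,\eta_j\le3\eta_j.
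$$

Also $|\sqrt{W_i}-\sqrt{w_i}|\le\sqrt{\eta_j}$. By (3) and the Euclidean triangle inequality,

$$
0\le\mathbb Eg(W)-g(w)\le3\cdot4^{-j},\qquad \sqrt{|W|}\le\sqrt{|w|}+2^{-j}.\tag{4}
$$

Define

$$
\Lambda_j=\big\{w\in\mathbb G_j^{\,n}:\ \sqrt{|w|}\le2+2^{1-j},\ \text{and } w_i\in\mathbb G_0\text{ for some }i\big\}.
$$

By (4), every point of $\Lambda_{j+1}$ rounds into $\Lambda_j$.

To count $\Lambda_j$, choose the distinguished coordinate and its value, in at most $n(4\sqrt n+1)$ ways. The other $d$ coordinates correspond to nonnegative integers with $\sum a_i^2\le16n4^j$, and hence with $\sum a_i\le8d2^j$. Therefore

$$
|\Lambda_j|\le n(4\sqrt n+1)\binom{8d2^j+d}{d}\le(C2^j)^d.
$$

**Counting codes.** On $\Lambda_j$, define $g_j=4^{-j}\lfloor4^jg\rfloor$. If $w$ rounds into $\Lambda_j$, then by (4) the function $g_j$ confines $g(w)$ to an interval of length $4^{1-j}$. Given $g_j$, each value of $g_{j+1}$ thus has at most $17$ possibilities. Each value of $g_0$ has at most $32\ln(2n/\varepsilon)+2$ possibilities, since $|g(w)|\le|w|\ln(2n/\varepsilon)$.

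Let $J$ be the least integer with $4^{1-J}\le\varepsilon$, so that $2^J\le4/\sqrt\varepsilon$. The natural logarithm of the number of codes $(g_0,\dots,g_J)$ is at most

$$
C^d\ln\big(32\ln(2n/\varepsilon)+2\big)+\ln17\sum_{j=1}^J(C2^j)^d\le(C'/\varepsilon)^{d/2}
$$

for an absolute constant $C'$.

Finally, let $w\in\Delta$. Its largest coordinate is at least $1/n$, so some $\lambda\in[1,4]$ moves that coordinate into $\mathbb G_0$. Then $\sqrt{|\lambda w|}\le2$, and $\lambda w$ rounds into $\Lambda_J$. Two functions with the same code therefore differ by at most $\varepsilon$ at $\lambda w$. By homogeneity, they differ by at most $\varepsilon$ at $w$. The codes define the required classes. ∎

#### Step 2: Sparsifying the prior

For a measure $\nu$, write $\nu h=\int h\,d\nu$. When $d\le4$, we use two published results.

- **Bourgain and Milman (1987).** There is an absolute $c_0>0$ such that every origin-symmetric convex body $B\subset\mathbb R^M$ and its polar $B^\circ$ satisfy $\operatorname{vol}(B)\operatorname{vol}(B^\circ)\ge c_0^M/M!$.
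- **Reis and Rothvoss (2023; Theorem 6 of the arXiv version, with zero shift and the full space).** For every $\kappa>0$ there is $C_\kappa$ with the following property. If an origin-symmetric convex set $B\subset\mathbb R^M$ has standard Gaussian measure at least $e^{-\kappa M}$, then $(C_\kappa B)\cap[-1,1]^M$ contains a point with at least $M/2$ coordinates in $\{-1,1\}$.

**Lemma 4.8 (Sparsification).** *There is an absolute constant $C_2$ with the following property. Let $\mu$ be a probability measure on $\Sigma$ with mean $\mathbf 1$, and let $\varepsilon\in(0,1]$. Then some positive measure $\nu$ on $\Sigma$ with at most $(C_2/\varepsilon)^{d/2}$ atoms satisfies*

$$
|\nu h-\mu h|\le\varepsilon\,\mu h\qquad\text{for all }h\in\mathcal H.
$$

*Proof.* Let $\mathcal G=\{h\in\mathcal H:\mu h\le1\}$. By Jensen's inequality, $\mathcal G\subseteq\mathcal H_1$. Choose $\delta=2^{-J}$ with $\varepsilon/14<\delta\le\varepsilon/7$. By homogeneity, it suffices to obtain $|\nu h-\mu h|\le7\delta$ for all $h\in\mathcal G$.

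**Sampling.** Let $\nu$ be the empirical measure of $M$ independent samples from $\mu$. At each scale $2^{-j}$, fix a representative in $\mathcal G$ for every class of Lemma 4.7 that meets $\mathcal G$. Let $h_j$ be the representative of $h$, and set $h_{-1}=0$.

On $\Sigma$ we have $|h_j-h_{j-1}|\le3(n+1)2^{-j}$. As $h$ varies, there are at most $\exp(2(C_12^j)^{d/2})$ such differences. For $N$ functions $f$ bounded in absolute value by $b$, Hoeffding's lemma gives

$$
\mathbb E\max_f|\nu f-\mu f|\le b\sqrt{2\ln(2N)/M}.
$$

Summing over the scales yields

$$
\mathbb E\sup_{h\in\mathcal G}|\nu h_J-\mu h_J|\le\frac{Cn}{\sqrt M}\sum_{j=0}^J2^{-j}(C_12^j)^{d/4}.\tag{5}
$$

Take $M$ so that the right side is at most $\delta$, and fix a sample for which the supremum is at most $\delta$. By Lemma 4.7,

$$
|\mu h-\mu h_J|\le2\delta,\qquad|\nu h-\nu h_J|\le\delta(\nu h_J+1)\le3\delta.
$$

Hence $|\nu h-\mu h|\le6\delta$ on $\mathcal G$.

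**Case $d\ge5$.** The terms in (5) grow by a factor of at least $2^{1/4}$, so the sum is at most $C\delta(C_1/\delta)^{d/4}$. Thus $M=\lceil Cn^2(C_1/\delta)^{d/2}\rceil$ suffices. The factor $Cn^2$ is absorbed into $C_2^{d/2}$.

**Case $d\le4$.** Start from the finitely supported measure just constructed. We reduce its support to at most $M_0=(C_3/\delta)^{d/2}$ atoms, where $C_3\ge C_1$ is a large absolute constant.

Suppose that the current measure $\sum_{i=1}^M\alpha_i\delta_{z_i}$ has $M>M_0$ atoms and mass at most $2$. (Here $\delta_z$ is the point mass at $z$.) Put $\beta=C_1M^{-2/d}\le1$, and consider

$$
T=\{(\alpha_ih(z_i))_{i\le M}:h\in\mathcal H_1\}\subset\mathbb R^M.
$$

This set is convex and contains $0$. Let $B_1$ be the unit ball of $\ell_1^M$. Since $h+1\le n+1\le6$ on $\Sigma$, Lemma 4.7 covers $T$ by $e^M$ translates of $12\beta B_1$.

Let $B$ be the closure of $(T-T)/(24\beta)+B_1$. It is an origin-symmetric convex body covered by $e^{2M}$ translates of $2B_1$. Therefore $\operatorname{vol}(B)\le(4e^2)^M/M!$, and the Bourgain–Milman inequality gives

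$$
\operatorname{vol}(B^\circ)\ge(c_0/4e^2)^M.
$$

Since $B\supseteq B_1$, we have $B^\circ\subseteq[-1,1]^M$. The Gaussian density on this cube is at least $(2\pi e)^{-M/2}$. So $B^\circ$ has Gaussian measure at least $e^{-\kappa M}$ for an absolute $\kappa$.

The Reis–Rothvoss theorem gives $\chi\in(C_\kappa B^\circ)\cap[-1,1]^M$ with at least $M/2$ coordinates in $\{-1,1\}$. After replacing $\chi$ by $-\chi$ if necessary, at least $M/4$ coordinates equal $-1$. Replace each weight $\alpha_i$ by $(1+\chi_i)\alpha_i$. The weights stay nonnegative, and at most $3M/4$ atoms remain. Because $T\subseteq24\beta B$, the integral of each $h\in\mathcal H_1$ changes by at most $24C_\kappa\beta$.

Repeat this step while $M>M_0$. The total change is at most

$$
C\sum_{r\ge0}\big((4/3)^rM_0\big)^{-2/d}\le\delta,
$$

provided $C_3$ is large enough. The function $|x|/n$ belongs to $\mathcal H_1$ and equals $1$ on $\Sigma$. So the mass never exceeds $1+\delta\le2$, as each step requires. The final error on $\mathcal G$ is at most $7\delta$. ∎

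#### Step 3: From points to signals

The next lemma is a monotone version of Blackwell's (1953) comparison theorem.

**Lemma 4.9 (Implementation).** *Suppose that $z_1,\dots,z_K\in\mathbb R^n_+$ satisfy $\sum_kh(z_k)\le\mathbb Eh(X)$ for all $h\in\mathcal H$. Then some $K$-signal scheme has $y_k\ge z_k$ for all $k$.*

*Proof.* The set of attainable tuples $(y_1,\dots,y_K)$ is convex. It is compact because the set of schemes is weak-$*$ compact in $(L^\infty)^K$. If it misses $(z_1,\dots,z_K)+\mathbb R_+^{nK}$, strict separation gives $u_1,\dots,u_K\ge0$ with

$$
\sum_ku_k\cdot z_k>\max_\phi\sum_ku_k\cdot y_k=\mathbb E\max_ku_k\cdot X.
$$

This contradicts the hypothesis for $h(x)=\max_ku_k\cdot x$. ∎

*Proof of Proposition 4.4.* Assume $X\in\Sigma$, and apply Lemma 4.8 to its law. Write the resulting measure as $\nu=\sum_{k=1}^K\alpha_k\delta_{x_k}$, allowing zero weights. Put $z_k=\alpha_kx_k/(1+\varepsilon)$. For every $h\in\mathcal H$,

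$$
\frac{1-\varepsilon}{1+\varepsilon}\,\mathbb Eh(X)\le\sum_kh(z_k)\le\mathbb Eh(X).
$$

By the right inequality, Lemma 4.9 gives a scheme with $y_k\ge z_k$. By the left inequality and monotonicity, its ratio is at most $(1+\varepsilon)/(1-\varepsilon)\le1+4\varepsilon$ for every $h$. ∎

#### The matching lower bound

*Proof of Proposition 4.5.* Let $X$ be uniform on the nonnegative part of the unit sphere in $\mathbb R^n$, and let $h$ be the Euclidean norm. Rescaling $X$ to have mean $\mathbf 1$ does not change the ratio, so we work with $\mathbb Eh(X)=1$.

Given a scheme, choose unit vectors $u_k$ with $u_k\cdot y_k=\|y_k\|_2$. Then $V\le\mathbb E\max_ku_k\cdot X$.

A spherical cap of angle $\vartheta\le\pi/2$ has normalized measure at most $\frac12\sin^d\vartheta$. Indeed, the substitution $\sin\varphi=z\sin\vartheta$ gives

$$
\int_0^\vartheta\sin^{d-1}\!\varphi\,d\varphi\le\sin^d\vartheta\int_0^1\frac{z^{d-1}}{\sqrt{1-z^2}}\,dz=\sin^d\vartheta\int_0^{\pi/2}\sin^{d-1}\!\varphi\,d\varphi.
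$$

The nonnegative part of the sphere has measure $2^{-n}$. Hence $\Pr[\|X-u_k\|_2\le r]\le(2r)^d$ for $r\le1$.

Take $r=\frac12(2K)^{-1/d}$. With probability at least $1/2$, the point $X$ is at distance more than $r$ from every $u_k$. In that event, $\max_ku_k\cdot X\le1-r^2/2$. Therefore

$$
V\le1-r^2/4\le1-K^{-2/d}/64.\qquad∎
$$

## References

S. Agrawal, Y. Feng, and W. Tang. Simple and robust quality disclosure: The power of quantile partition. arXiv:2602.01066, 2026.

Y. Babichenko, I. Talgam-Cohen, H. Xu, and K. Zabarnyi. Regret-minimizing Bayesian persuasion. *Games and Economic Behavior*, 136, 2022.

M.-F. Balcan, F. Constantin, S. Iwata, and L. Wang. Learning valuation functions. *COLT*, 2012.

A. Barvinok. Thrifty approximations of convex bodies by polytopes. *International Mathematics Research Notices*, 2014.

D. Blackwell. Equivalent comparisons of experiments. *Annals of Mathematical Statistics*, 24, 1953.

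J. Bourgain, J. Lindenstrauss, and V. Milman. Approximation of zonoids by zonotopes. *Acta Mathematica*, 162, 1989.

J. Bourgain and V. Milman. New volume ratio properties for convex symmetric bodies in $\mathbb R^n$. *Inventiones Mathematicae*, 88, 1987.

E. M. Bronshtein. $\varepsilon$-entropy of convex sets and functions. *Siberian Mathematical Journal*, 17, 1976.

E. M. Bronshtein and L. D. Ivanov. The approximation of convex sets by polyhedra. *Siberian Mathematical Journal*, 16, 1975.

I. Csiszár, J. Körner, L. Lovász, K. Marton, and G. Simonyi. Entropy splitting for antiblocking corners and perfect graphs. *Combinatorica*, 10, 1990.

D. Dadush, H. Jiang, and V. Reis. A new framework for matrix discrepancy: Partial coloring bounds via mirror descent. *STOC*, 2022.

R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. *Journal of Approximation Theory*, 10, 1974.

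S. Dughmi, N. Immorlica, and A. Roth. Constrained signaling in auction design. *SODA*, 2014.

R. Gradwohl, N. Hahn, M. Hoefer, and R. Smorodinsky. Algorithms for persuasion with limited communication. *SODA*, 2021.

C. Hirche and A. Winter. An alphabet-size bound for the information bottleneck function. *ISIT*, 2020.

A. Kartowsky and I. Tal. Greedy-merge degrading has optimal power-law. arXiv:1701.02119, 2017.

L. Le Cam. Sufficiency and approximate sufficiency. *Annals of Mathematical Statistics*, 35, 1964.

Q. Lyu, W. Suen, and Y. Zhang. Coarse information design. arXiv:2305.18020, 2023.

J. Matoušek. Improved upper bounds for approximation by zonotopes. *Acta Mathematica*, 177, 1996.

M. Naszódi, F. Nazarov, and D. Ryabogin. Fine approximation of convex bodies by polytopes. *American Journal of Mathematics*, 142, 2020.

M. Ottaviani and A. Prat. The value of public information in monopoly. *Econometrica*, 69, 2001.

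V. Reis and T. Rothvoss. Vector balancing in Lebesgue spaces. *Random Structures & Algorithms*, 62, 2023. arXiv:2007.05634.

I. Tal. On the construction of polar codes for channels with moderate input alphabet sizes. *IEEE Transactions on Information Theory*, 63, 2017.

## A Missing Proofs

*Proof of Proposition 3.3.* Represent the market by $(X,h)$ as in Lemma 4.1, and let $U$ represent $h$. We may scale so that $\mathbb Eh(X)=1$. For $u^1,\dots,u^K\in U$, the scheme that announces an index maximizing $u^k\cdot X$ has $V\ge\mathbb E\max_ku^k\cdot X$.

Reweight the law of $X$ by $h(X)$, and put $Z=X/h(X)$. All expectations below use this law. It suffices to choose the $u^k$ randomly, independently of $Z$, so that

$$
\mathbb E\max_ku^k\cdot Z\ge c\min\{n^{-1/2},K/n\}.
$$

Let $u=u(Z)\in U$ be a measurable choice with $u\cdot Z=1$. Put $w_i=u_iZ_i$, so that $|w|=1$. Let $(u^k,Z^k,w^k)$, for $k\le K$, be independent copies of $(u,Z,w)$. Then

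$$
u_i^kZ_i\ge w_i^k\,\mathbb 1[Z_i^k\le Z_i].\tag{6}
$$

Set $\beta=n^{-1/2}$. Split $w$ into the entries below $\beta$ and the entries at least $\beta$. One of these two parts, denoted $\tilde w$, has expected mass at least $1/2$. Let $m_i=\mathbb E\tilde w_i$.

**Case 1: $\tilde w$ consists of the small entries.** By (6), the bound $\tilde w_i\le\beta$, symmetry, and Cauchy–Schwarz,

$$
\mathbb E[u^1\cdot Z]\ge\frac1\beta\sum_i\mathbb E\big[\tilde w_i\tilde w_i^1\,\mathbb 1[Z_i^1\le Z_i]\big]\ge\frac1{2\beta}\sum_im_i^2\ge\frac1{8\sqrt n}.
$$

**Case 2: $\tilde w$ consists of the large entries.** Put $Y_i^k=\tilde w_i^k\,\mathbb 1[Z_i^k\le Z_i]$. Since $|\tilde w|\le1$, inequality (6) gives

$$
\max_ku^k\cdot Z\ge\sum_i\tilde w_i\max_kY_i^k.
$$

Given $Z$, the variables $Y_i^1,\dots,Y_i^K$ are i.i.d. with values in $\{0\}\cup[\beta,1]$. Their mean is $f_i(Z_i)$, where $f_i(z)=\mathbb E[\tilde w_i\,\mathbb 1[Z_i\le z]]$. Let $p$ be their conditional probability of being positive.

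If $Kp\ge1$, their expected maximum is at least $(1-1/e)\beta$. Otherwise, considering the event that exactly one is positive, it is at least $Kf_i(Z_i)(1-p)^{K-1}\ge Kf_i(Z_i)/e$.

The function $f_i$ is the distribution function of a measure of mass $m_i$. Hence $\mathbb E[\tilde w_i\,\mathbb 1[f_i(Z_i)\ge m_i/2]]\ge m_i/2$. Coordinates with $m_i\ge1/(4n)$ carry total mass at least $1/4$. Therefore

$$
\mathbb E\max_ku^k\cdot Z\ge\frac1{2e}\sum_im_i\min\Big\{\beta,\frac{Km_i}{2}\Big\}\ge\frac1{8e}\min\Big\{\frac1{\sqrt n},\frac K{8n}\Big\}.\qquad∎
$$

*Proof of Corollary 3.4.* Let $\bar P=\frac1n\sum_iP_i$ and $X_i=dP_i/d\bar P$. Under $\bar P$, the vector $X$ lies in $\Sigma$ and has mean $\mathbf 1$. A decision problem with prior $\lambda$ and payoffs $u(a,i)$ defines

$$
h(x)=\max_a\sum_i\lambda_iu(a,i)x_i\in\mathcal H.
$$

The optimal payoff is $\mathbb Eh(X)$ under the experiment and $V(\phi,h)$ under a garbling $\phi$. Replacing $\phi$ by its conditional expectation given $X$ does not change the vectors $y_k$.

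Conversely, every bounded $X\ge0$ with mean $\mathbf 1$ under a measure $P$ defines an experiment by $dP_i=X_i\,dP$. Every $h\in\mathcal H$ is a uniform limit on bounded sets of functions that come from decision problems. The infimum in the statement is thus $\gamma(K,n)$, which equals $\Gamma^*_{K,n-1}$ by Lemma 4.1. ∎
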